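\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Singular models without relatively finite variance]{Free energy and learning curves for singular models without relatively finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Bayesian inference in an analytic model which may be both singular and misspecified. The existing general theory assumes that the log-density ratio has a relatively finite variance. We drop this assumption and determine the leading behavior of the free energy and of the learning curves. When the assumption fails, the mean and the fluctuation of the log-likelihood have different rates, and the mismatch is measured by a rational number $\kappa_*\in(0,1/2]$. At a fixed temperature, the centered free energy is then of order $n^{\kappa_*}$ with limiting probability at least one half, and in general its exponent is random. The expected generalization error has an explicit limit on the scale $n^{\kappa_*-1}$, except in a lattice case where it can oscillate. The usual logarithmic term is restored exactly when the inverse temperature is $o(n^{-\kappa_*}\log n)$. This gives a Schwarz type criterion which is consistent for every finite family of analytic models.
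\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be an i.i.d.\ sample from a distribution $q$. We are given a loss $\ell(x,w)$, indexed by a compact set $W\subset\R^d$, and a prior $\Phi$ on $W$. The main case is $\ell(x,w)=-\log p(x|w)$ for a model which need not be identifiable and need not contain $q$; quasi-likelihoods are allowed as well. Write
\[
L(w)=\int\ell(x,w)q(dx),\qquad L_n(w)=\frac1n\sum_{i=1}^n\ell(X_i,w).
\]
Fix a minimizer $w_0$ of $L$, and put $L_0=L(w_0)$, $f(x,w)=\ell(x,w)-\ell(x,w_0)$ and $K=L-L_0$. The free energy at inverse temperature $\beta>0$ is
\[
F_n(\beta)=-\frac1\beta\log\int_W e^{-n\beta L_n(w)}\Phi(dw).
\]

The central result of singular learning theory \cite{Wat09,Wat10a,Wat18} is that, for an analytic model and a fixed $\beta$,
\begin{equation}\label{eq:wat}
\beta\{F_n(\beta)-nL_n(w_0)\}=\lambda\log n-(m-1)\log\log n+O_p(1),
\end{equation}
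and that the generalization error is of order $1/n$. Here $\lambda$ is the real log canonical threshold of $K$ and $m$ is its multiplicity. The proof needs the condition of \emph{relatively finite variance},
\begin{equation}\label{eq:rfv}
\int f(x,w)^2q(dx)\le CK(w),\qquad w\in W.
\end{equation}
The same condition underlies the criterion WBIC \cite{Wat13} and the estimators of $\lambda$ derived from it \cite{Lau23}, and an analogue is assumed in the recent extension \cite{Ell26}. It holds, under mild integrability, if the model contains $q$ or if $L$ has a unique nondegenerate minimum. For a model that is both singular and misspecified it can fail. It always fails when two different densities are optimal, as happens when $q$ has a symmetry that the best fit breaks. The objective of this paper is to find what replaces \eqref{eq:wat} and the $1/n$ law when \eqref{eq:rfv} is not assumed.

As far as we know, only special cases have been settled. Watanabe \cite{Wat10a} computed a one-dimensional example whose learning curves are of order $n^{-2/3}$. Nagayasu and Watanabe \cite{NagWat22} treated finitely many optimal distributions and found a term of order $\sqrt n$ in the free energy; the related oscillation of the posterior goes back to Berk \cite{Ber66}. In learning theory, a weakening of \eqref{eq:rfv} known as the Bernstein condition gives upper bounds on the excess risk and suggests polynomially small learning rates \cite{BarMen06,Cat07,GruMeh20}. Those bounds do not identify limits.

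Our starting point is an idea of Eguchi and Masuda \cite{EguMas24} from a different setting. They studied the Gaussian quasi-likelihood of a L\'evy driven SDE sampled with step $h$. It has a mixed-rates structure in the sense of \cite{Rad08}, and the ordinary marginal quasi-likelihood selects the scale coefficient inconsistently. Their remedy is to separate the rates and to heat the quasi-likelihood: the free energy at inverse temperature $h$ has a Schwarz type expansion which leads to consistent selection. We show that the failure of \eqref{eq:rfv} is a mismatch of the same kind and has the same remedy. The new difficulty is that there is no single known ratio such as $h$, because the mismatch depends on how $w$ approaches the optimal set. We resolve the singularities of the mean and of the second moment of $f$ simultaneously. This leaves finitely many rates, which we examine in turn, starting from the largest.

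The results are summarized as follows. The mismatch is measured by a rational number $\kappa_*\in[0,1/2]$, which vanishes exactly under \eqref{eq:rfv}.
\begin{itemize}
\item Theorem \ref{thm:phase} gives the leading term of the free energy at a fixed or polynomially small inverse temperature. It is either a power of $n$ with a random exponent, or a logarithm whose coefficient may differ from $\lambda$.
\item Theorem \ref{thm:heat} gives the exact amount of heating that restores $\lambda$. In particular, \eqref{eq:rfv} is necessary for \eqref{eq:wat}.
\item Theorem \ref{thm:curve} gives the expected training and generalization errors with their constants.
\item Theorem \ref{thm:sel} identifies the temperatures at which model selection is consistent for all analytic candidates.
\end{itemize}
When the leading term of the free energy is a power of $n$, we do not determine the terms of lower order.

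Section \ref{sec:pre} contains the assumptions and defines the exponents. Sections \ref{sec:free} and \ref{sec:curve} treat the free energy and the learning curves, and Section \ref{sec:sel} treats model comparison. Examples are given in Section \ref{sec:ex}. All proofs are in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation and assumptions}

We write $P$ and $P_n$ for integration with respect to $q$ and to the empirical measure, and $\G_n=\sqrt n(P-P_n)$. The norm of $L^2(q)$ is $\|\cdot\|_2$, and $\|\cdot\|$ is the supremum norm. We use $f_w=f(\cdot,w)$ and $f^x=f(x,\cdot)$, and put
\[
K_n=L_n-L_n(w_0),\qquad \sigma(w)=\|f_w\|_2,\qquad W_0=K^{-1}(0),\qquad Z_n(\beta)=\int e^{-n\beta K_n}d\Phi .
\]
Thus $F_n(\beta)=nL_n(w_0)-\beta^{-1}\log Z_n(\beta)$. The posterior is $e^{-n\beta K_n}\Phi/Z_n(\beta)$, and $\la\cdot\ra$ denotes its expectation. The letters $c,C$ denote positive constants which may change from line to line; in almost sure statements they may be random. The symbol $\asymp$ means that the ratio is bounded above and below by such constants. We use multi-index notation and the convention $0^0=1$.

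The following conditions are the usual ones of \cite{Wat09,Wat18}, except that we ask for all moments and omit \eqref{eq:rfv}. They are in force throughout.

\begin{ass}[Parameter set and prior]\label{ass:W}
The compact set $W$ is the closure of its interior and equals $\{w\in O:\pi_1(w)\ge0,\dots,\pi_r(w)\ge0\}$, where $O\subset\R^d$ is open and the $\pi_i$ are analytic on $O$. The probability measure $\Phi$ has density $\varphi_1\varphi_2$ on $W$, where $\varphi_1\ge0$ is analytic and $\varphi_2>0$ is smooth on $O$. None of $K,\varphi_1,\pi_1,\dots,\pi_r$ vanishes identically on a component of $O$.
\end{ass}

\begin{ass}[Analyticity and moments]\label{ass:f}
The functions $\ell(x,\cdot)$ extend holomorphically to a fixed complex neighborhood $O_{\mathbb C}$ of $O$, and $M(x)=1+2\sup_{O_{\mathbb C}}|\ell(x,\cdot)|$ has finite moments of all orders under $q$.
\end{ass}

We recall the classical asymptotics of Laplace integrals \cite[Chapters 4 and 7]{Wat09}. There are $c_0>0$, a rational $\lambda>0$ and an integer $m\ge1$ such that
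\begin{equation}\label{eq:lap}
Z^0(N):=\int e^{-NK}d\Phi\sim c_0N^{-\lambda}(\log N)^{m-1},\qquad N\to\infty .
\end{equation}

\subsection{The two rates}

We have
\[
nK_n(w)=nK(w)-\sqrt n\,\G_n(f_w).
\]
If $\sigma\asymp K^\theta$ with $\theta\le1/2$, the two terms balance when both are of order $n^{\kappa(\theta)}$, where
\[
\kappa(\theta)=\frac{1-2\theta}{2-2\theta}.
\]
This is the familiar scaling argument for $M$-estimators \cite{KimPol90}. Define
\[
\theta_*=\sup\{\theta\in[0,1/2]:\ \sigma\le CK^\theta\text{ on $W$ for some }C\},\qquad \kappa_*=\kappa(\theta_*).
\]

Let $\G$ be the centered Gaussian process on $L^2(q)$ with the covariance of $\G_n$. We take $w\mapsto\G(f_w)$ continuous. For $0\le\theta<1/2$ put
\begin{equation}\label{eq:Gamma}
\Gamma_\theta=\lim_{\epsilon\downarrow0}\ \sup_{0<K(w)\le\epsilon}\frac{\G(f_w)_+}{K(w)^\theta}\in[0,\infty],\qquad
\Xi_\theta=(1-\theta)\,\theta^{\theta/(1-\theta)}\,\Gamma_\theta^{1/(1-\theta)} .
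\end{equation}
Finally, let $\hat\theta=\inf\{\theta<1/2:\Gamma_\theta>0\}$, with $\hat\theta=1/2$ if the set is empty, and let $\hat\kappa=\kappa(\hat\theta)$.

\begin{prop}\label{prop:exp}
\begin{enumerate}
\item[(i)] The supremum $\theta_*$ is attained and rational. It equals $1/2$ if and only if \eqref{eq:rfv} holds. It equals $0$ if and only if $f_w\ne0$ in $L^2(q)$ for some $w\in W_0$.
\item[(ii)] Almost surely, $\hat\theta$ belongs to a fixed finite set of rational numbers in $[\theta_*,1/2]$, and $0<\Xi_{\hat\theta}<\infty$ on $\{\hat\theta<1/2\}$.
\item[(iii)] If $\theta_*<1/2$, then $\Pr(\hat\theta=\theta_*)\ge1/2$. The variable $\Xi_{\theta_*}$ is unbounded and has all moments.
\item[(iv)] There are a continuous piecewise linear function $\lambda(b)$ and integers $m(b)\ge1$, for $0\le b<1/2$, such that
\[
\Phi\big(K\le n^{b-1},\ \sigma\le n^{b-1/2}\big)\asymp n^{-\lambda(b)}(\log n)^{m(b)-1}.
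\]
\end{enumerate}
\end{prop}

In Section \ref{sec:charts} we couple the sample of size $n$ with $\G$, for every $n$, by Skorokhod's representation. Almost sure statements refer to this coupling. They imply the corresponding statements in law for the original sample.

\section{Free energy}\label{sec:free}

\subsection{Fixed and polynomial temperatures}

The case $b=0$ of the next theorem is that of a fixed temperature.

\begin{thm}\label{thm:phase}
Let $\beta_n=\beta_0n^{-b}$, with $\beta_0>0$ and $0\le b<1/2$. The following hold almost surely.
\begin{enumerate}
\item[(i)] On $\{\hat\kappa>b\}$,
\[
F_n(\beta_n)-nL_n(w_0)=-n^{\hat\kappa}\{\Xi_{\hat\theta}+o(1)\}.
\]
On the same event, every minimizer $\hat w_n$ of $L_n$ satisfies
\[
n^{1-\hat\kappa}K_n(\hat w_n)\to-\Xi_{\hat\theta},\qquad
n^{1-\hat\kappa}K(\hat w_n)\to\frac{\hat\theta}{1-\hat\theta}\,\Xi_{\hat\theta}.
\]
\item[(ii)] On $\{\hat\kappa\le b\}$,
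\[
\beta_n\{F_n(\beta_n)-nL_n(w_0)\}=\lambda(b)\log n-(m(b)-1)\log\log n+O(1).
\]
\end{enumerate}
\end{thm}

Under \eqref{eq:rfv} we have $\hat\kappa=0$, and (ii) with $b=0$ is \eqref{eq:wat}. The order $n^{\kappa_*-1}=n^{-1/(2-2\theta_*)}$ is the upper bound for the excess risk under the Bernstein condition with exponent $2\theta_*$. By (i), it is attained in every analytic problem with $0<\theta_*<1/2$.

\subsection{Heating}

We now allow an arbitrary sequence of temperatures.

\begin{thm}\label{thm:heat}
Let $(\beta_n)$ be bounded with $N=n\beta_n\to\infty$, and put $\tau_n=\beta_nn^{\kappa_*}$.
\begin{enumerate}
\item[(i)] If $\tau_n=O(1)$, then almost surely
\[
\beta_n\{F_n(\beta_n)-nL_n(w_0)\}=\lambda\log N-(m-1)\log\log N+O(1).
\]
If $\tau_n\to0$, the remainder tends to $-\log c_0$, and
\[
\hat\lambda_n:=N\big(\la L_n\ra-\min_WL_n\big)\to\lambda .
\]
\item[(ii)] If $\tau_n=o(\log n)$, then
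\begin{equation}\label{eq:lead}
\frac{\beta_n\{F_n(\beta_n)-nL_n(w_0)\}}{\log N}\to\lambda\quad\text{in probability}.
\end{equation}
If $\theta_*<1/2$, the condition $\tau_n=o(\log n)$ is also necessary for \eqref{eq:lead}.
\end{enumerate}
\end{thm}

\begin{rem}[The temperature of WBIC]
The choice $\beta_n=1/\log n$ of \cite{Wat13} satisfies \eqref{eq:lead} if and only if \eqref{eq:rfv} holds. At this temperature $\hat\lambda_n$ can converge to a number other than $\lambda$; see Section \ref{sec:ex1}. Since $\kappa_*\le1/2$, any choice with $n^{-1}\ll\beta_n\ll n^{-1/2}$ makes $\hat\lambda_n$ consistent in every model.
\end{rem}

\section{Learning curves}\label{sec:curve}

In this section $\beta>0$ is fixed. The Bayes generalization loss, the Bayes training loss and the functional variance are
\[
G_n=-P\log\la e^{-\ell(\cdot,w)}\ra,\qquad T_n=-P_n\log\la e^{-\ell(\cdot,w)}\ra,\qquad
V_n=P_n\big\{\la\ell(\cdot,w)^2\ra-\la\ell(\cdot,w)\ra^2\big\}.
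\]
Let $\mathcal S\subset C(W)$ be the support of the law of $f^{X_1}$. We call the model \emph{non-lattice} if the closed additive subgroup of $C(W_0)$ generated by $\{(z-z')|_{W_0}:z,z'\in\mathcal S\}$ is a linear subspace.

\begin{rem}[Sufficient conditions]\label{rem:nl}
If $\theta_*>0$, the subgroup is $\{0\}$, so the model is non-lattice. It is also non-lattice if $q$ has full support in a connected open subset of a Euclidean space and $x\mapsto f^x\in C(W)$ is $C^1$ there. Indeed, a closed subgroup which contains the increments of a $C^1$ path contains all real multiples of its derivative, by approximation with integer multiples of small increments. It therefore contains all real multiples of the increments.
\end{rem}

\begin{thm}\label{thm:curve}
Suppose that \eqref{eq:rfv} fails. Write $\theta=\theta_*$, $\kappa=\kappa_*$ and $Q=E[\Xi_\theta]/(1-\theta)\in(0,\infty)$. Then
\begin{gather}
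n^{-\kappa}\big(EF_n(\beta)-nL_0\big)\to-(1-\theta)Q,\label{eq:EF}\\
n^{1-\kappa}\big(E\la L\ra-L_0\big)\to\theta Q,\qquad
n^{1-\kappa}\big(E\la L_n\ra-L_0\big)\to-(1-\theta)Q.\label{eq:gibbs}
\end{gather}
If the model is non-lattice, in particular if $\theta>0$, then
\begin{gather*}
n^{1-\kappa}(EG_n-L_0)\to\Big(\theta-\frac1{2\beta}\Big)Q,\qquad
n^{1-\kappa}(ET_n-L_0)\to-\Big(1-\theta+\frac1{2\beta}\Big)Q,\\
n^{1-\kappa}EV_n\to Q/\beta .
\end{gather*}
\end{thm}

Thus two numbers, $\theta_*$ and $Q$, govern all the curves, and $\lambda$ does not appear. The criterion $\mathrm{WAIC}=T_n+\beta V_n$ of \cite{Wat10b} remains unbiased for $G_n$ on the new scale. At $\beta=1$ the limit for $G_n$ is negative, so the predictive distribution is on average better than every member of the model.

The non-lattice condition cannot be dropped; see Section \ref{sec:ex3}. Without it, the limit for $G_n$ at $\beta=1$ still holds in the summed form $\sum_{i<n}(EG_i-L_0)\sim-(1-\theta)Qn^\kappa$. This follows from \eqref{eq:EF} and the identity $EF_n(1)=\sum_{i=0}^{n-1}EG_i$.

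\section{Model comparison}\label{sec:sel}

Consider finitely many candidates, each satisfying Assumptions \ref{ass:W} and \ref{ass:f}. We mark the quantities of the $i$th candidate by the index $i$. Let $\mathfrak M$ be the set of candidates with the least optimal loss, and let $\mathfrak M^*\subset\mathfrak M$ consist of those with the least $\lambda_i$. We select a minimizer of $F_n^{(i)}(\beta_n)$ or, when the $\lambda_i$ are known, of
\begin{equation}\label{eq:bic}
n\min L_n^{(i)}+\frac{\lambda_i}{\beta_n}\log(n\beta_n).
\end{equation}
With $\lambda_i$ equal to half the dimension and $\beta_n=h$, this has the form of the criterion for the scale coefficient in \cite{EguMas24}.

\begin{thm}\label{thm:sel}
Let $(\beta_n)$ be bounded with $n\beta_n\to\infty$.
\begin{enumerate}
\item[(i)] If $\beta_n=o(n^{-1/2}\log n)$, both rules select an element of $\mathfrak M^*$ with probability tending to one.
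\item[(ii)] For every other sequence $(\beta_n)$, there is a pair of candidates for which both rules are inconsistent.
\item[(iii)] Suppose that two candidates share an optimal loss function, that $\kappa_{*2}>\kappa_{*1}$, and that $\beta_nn^{\kappa_{*2}}/\log n\to\infty$. Then
\[
\liminf_n\Pr\big(F^{(2)}_n(\beta_n)<F^{(1)}_n(\beta_n)\big)\ge1/2,
\]
whatever the values of $\lambda_1$ and $\lambda_2$.
\end{enumerate}
\end{thm}

Part (iii) applies to the ordinary Bayes factor, even for nested models. In (i), the penalty in \eqref{eq:bic} is of larger order than $\sqrt n$, which agrees with the known requirement for comparing regular misspecified models \cite{SinWhi96}.

\section{Examples}\label{sec:ex}

All priors in this section are uniform.

\subsection{A flat minimum}\label{sec:ex1}

Following the example in \cite{Wat10a}, let $q=N(0,I_2)$ and fit $N\big((w,\sqrt{1-w^2+w^4}),I_2\big)$ with $|w|\le1/2$. Then $K=w^4/2$ and $\sigma\sim|w|$, so that $\lambda=\theta_*=1/4$ and $\kappa_*=1/3$. With $\zeta\sim N(0,1)$ we have $\Gamma_{1/4}=2^{1/4}|\zeta|$ and $Q=2^{-1/3}E|\zeta|^{4/3}$. Theorem \ref{thm:curve} recovers the $n^{-2/3}$ curves.

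After the substitution $w=n^{-1/6}z$, the function $n^{2/3}K_n$ converges locally, with its derivatives, to $z^4/2-\zeta z$. This limit has a unique nondegenerate minimum. Laplace's method therefore gives $\hat\lambda_n\to1/2$ at $\beta_n=1/\log n$, which is twice the true value.

If we restrict to $0\le w\le1/2$, then $\hat\kappa$ equals $1/3$ or $0$, each with probability $1/2$. On the second event the coefficient of $\log n$ at a fixed temperature is $\lambda(0)=1/2$, although $\lambda=1/4$.

\subsection{A linear autoencoder}

Let $q=N(0,I_d)$ with $d\ge2$, and let $\ell(x,w)=\frac12|x-ww^\top x|^2$ with $|w|\le2$. Then $K=\frac12(1-|w|^2)^2$. Each line through the origin gives a different optimal loss function, so $\theta_*=0$. Let $H$ be the symmetric Gaussian matrix with independent entries of variance $2$ on the diagonal and $1$ above it. For unit vectors $w$ we have $\G(f_w)=\frac12(w^\top Hw-w_0^\top Hw_0)$. By Remark \ref{rem:nl} and Theorem \ref{thm:curve},
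\[
EG_n-L_0\sim-\frac{E\lambda_{\max}(H)}{4\beta\sqrt n},
\]
where $\lambda_{\max}$ denotes the largest eigenvalue.

\subsection{A lattice model}\label{sec:ex3}

Let $X_i=\pm1$ be fair signs with partial sums $S_n$. Take $\beta=1$ and $\ell(x,w)=-\gamma x\operatorname{sgn}(w)+(|w|-2)^2$ on $1\le|w|\le3$, with $\gamma>0$. Put $\phi(s)=\log\cosh(\gamma s)$ and $D(s)=\frac12\{\phi(s+1)+\phi(s-1)\}-\phi(s)$. The sign and the modulus of $w$ are independent under the posterior, which gives $EG_n-L_0=-ED(S_n)+O(1/n)$. By the local limit theorem,
\[
\sqrt n\,(EG_n-L_0)=-\sqrt{2/\pi}\sum_{s\equiv n\ (\mathrm{mod}\ 2)}D(s)+o(1).
\]
As $\gamma\to\infty$, the sum over even $s$ diverges and the sum over odd $s$ tends to $\log2$. Hence there is no limit in $n$ when $\gamma$ is large.

\section{Proofs}\label{sec:proofs}

\subsection{Charts}\label{sec:charts}

We use Hironaka's theorem \cite{Hir64} in the following local form \cite{Ati70}, \cite[Chapter 2]{Wat09}. Let $\Psi\not\equiv0$ be real analytic near a point of $\R^d$. Then there is a proper analytic map $g$ from a $d$-dimensional analytic manifold onto a neighborhood of the point, with two properties. It is an isomorphism over $\{\Psi\ne0\}$. In suitable coordinates around each point of the manifold, $\Psi\circ g$ and the Jacobian of $g$ are monomials times nonvanishing analytic functions. Every analytic factor of $\Psi\circ g$ then has the same form.

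The next lemma is a variant of Watanabe's standard form. He divides $f$ by the square root of the monomial of $K$, which requires \eqref{eq:rfv}. We divide it by the monomial of $\sigma$.

\begin{lem}\label{lem:chart}
There are finitely many analytic maps $g:[0,1]^d\to W$, called charts, whose images cover $W$. Each chart has multi-indices $h\le k$ and $j$ such that, outside a $q$-null set of $x$,
\begin{equation}\label{eq:mono}
K(g(u))=u^k\omega(u),\qquad f(x,g(u))=u^ha(x,u).
\end{equation}
Here $\omega$ is analytic and positive, and $\inf_u\|a(\cdot,u)\|_2>0$. The function $a(x,\cdot)$ is holomorphic and bounded by $CM(x)$ on a fixed complex neighborhood of the cube. Uniformly over measurable $\psi\ge0$,
\begin{equation}\label{eq:meas}
\int\psi\,d\Phi\asymp\sum_{\rm charts}\int_{[0,1]^d}\psi(g(u))\,u^jdu .
\end{equation}
Moreover, outside a $q$-null set of $x$,
\begin{equation}\label{eq:lip}
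|f(x,w)-f(x,w')|\le CM(x)\|f_w-f_{w'}\|_2,\qquad w,w'\in W.
\end{equation}
\end{lem}

\begin{proof}
The functions $K$ and $\sigma^2$ are analytic on $O$, and $|K|\le\sigma$. Apply the resolution theorem to $\Psi=K\sigma^2\varphi_1\pi_1\cdots\pi_r$ at each point of $W$. By compactness and properness, $W$ is covered by the images of finitely many closed coordinate cubes centered at the origin. Split each cube into orthants, keep those on which all $\pi_i\circ g\ge0$, and rescale them to $[0,1]^d$. Their images form a compact subset of $W$ which contains the dense set $W\cap\{\Psi\ne0\}$, so they cover $W$. Each $g$ is injective off a null set, and change of variables gives \eqref{eq:meas}.

Since $\sigma^2\circ g$ is nonnegative on the full cube, it equals $u^{2h}$ times a positive function. The inequality $K\le\sigma$ gives $h\le k$. The $L^2(q)$-valued analytic map $u\mapsto f_{g(u)}$ has norm $O(u^h)$, so its derivatives in $u_i$ of order less than $h_i$ vanish on $\{u_i=0\}$. By continuity and a countable dense set of points, the same holds for $f(x,g(\cdot))$ for almost every $x$. This function is therefore divisible by $u^h$. Cauchy's estimates bound the quotient by $CM(x)$ on a smaller complex neighborhood. This proves \eqref{eq:mono}.

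For \eqref{eq:lip}, resolve $\|f_w-f_{w'}\|_2^2$ around the points of $W\times W$, and divide $f(x,w)-f(x,w')$ by the corresponding monomial in the same way. On a component of $O\times O$ where this norm vanishes identically, the difference vanishes for almost every $x$.
\end{proof}

Let $\xi_n(u)=\G_n(a(\cdot,u))$, regarded as a field on the disjoint union of the cubes. Cauchy's formula and Rosenthal's inequality show that $\sup_nE\|\xi_n\|_{C^2}^s<\infty$ for every $s>0$. Together with the finite-dimensional central limit theorem, this gives convergence in law in $C^1$ to $\xi(u)=\G(a(\cdot,u))$. We choose the coupling so that $\xi_n\to\xi$ in $C^1$ almost surely. In a chart,
\begin{equation}\label{eq:Kn}
K_n(g(u))=u^k\omega(u)-n^{-1/2}u^h\xi_n(u),\qquad \G(f_{g(u)})=u^h\xi(u).
\end{equation}

\subsection{Proof of Proposition \ref{prop:exp}}

Call $E=\{u_i=0\}$ a \emph{face} of a chart if $k_i>0$, and put $\theta_E=h_i/k_i$. The function $K\circ g$ vanishes exactly on the faces.

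(i) By \eqref{eq:mono}, $\sigma\le CK^\theta$ holds if and only if $\theta\le\theta_E$ for all faces. Hence $\theta_*=\min(1/2,\min_E\theta_E)$. Also, $\sigma$ vanishes on $W_0$ if and only if every $\theta_E$ is positive.

(ii) Let $E$ be a face with $\theta_E<1/2$. On $E$ we have $Pa(\cdot,u)=u^{k-h}\omega(u)=0$, so $\xi(u)$ has positive variance. We claim that $\max_E\xi\ne0$ almost surely; this is a known property of Gaussian fields \cite{Ylv68}. Cover $E$ by finitely many compact pieces, on each of which $\xi(u)$ is positively correlated with one value $\xi(u')$. Condition on the part of the field that is independent of $\xi(u')$. The maximum over the piece is then strictly increasing in $\xi(u')$, so it has no atom. The claim follows.

Let $\tilde\theta$ be the least $\theta_E<1/2$ with $\max_E\xi>0$, and let $\tilde\theta=1/2$ if there is no such face. Then $\xi$ is strictly negative on all faces with $\theta_E<\tilde\theta$. For a small random $\varepsilon>0$, let $\N$ be the set of points with $u_i<\varepsilon$ for at least one of these faces. For large $n$,
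\begin{equation}\label{eq:N}
\xi,\ \xi_n\le-\varepsilon\ \text{ on }\overline\N,\qquad u^h\le Cu^{\tilde\theta k}\ \text{ off }\N .
\end{equation}
The second bound holds because a coordinate with $h_i<\tilde\theta k_i$ is at least $\varepsilon$ off $\N$.

For $\theta\le\tilde\theta$ define $\rho_\theta=0$ on $\N$ and
\[
\rho_\theta(u)=\xi(u)_+\,u^{h-\theta k}\,\omega(u)^{-\theta}\quad\text{off }\N .
\]
This function is continuous on the cubes and equals $\G(f_w)_+/K(w)^\theta$ wherever $K>0$. Hence
\begin{equation}\label{eq:rho}
\Gamma_\theta=\max\{\rho_\theta(u):K(g(u))=0\}<\infty,\qquad\theta\le\tilde\theta,\quad\theta<1/2 .
\end{equation}
If $\theta<\tilde\theta$, then $\rho_\theta$ vanishes on every face: either the face lies in $\N$, or $h_i-\theta k_i>0$. If $\theta=\tilde\theta<1/2$, take a face with $\theta_E=\tilde\theta$ and a point of its relative interior at which $\xi>0$. There $\rho_\theta>0$. Thus $\hat\theta=\tilde\theta$, and (ii) follows.

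(iii) Fix a point $u'$ in the relative interior of a face with $\theta_E=\theta_*$. By \eqref{eq:rho}, $c\,\xi(u')_+\le\Gamma_{\theta_*}\le C\|\xi\|$ with deterministic constants. The variable $\xi(u')$ is a nondegenerate centered Gaussian.

(iv) Put
\begin{equation}\label{eq:AB}
A=n^{1-b}u^k,\qquad B=n^{1/2-b}u^h,\qquad v_n(t)=\int_{\{A\le t,\,B\le t\}}u^jdu .
\end{equation}
Charts with $h=0$ do not contribute for large $n$. A chart whose image contains $w_0$ has $h\ne0$. If $h\neq0$, then also $k\ne0$, and the map $u\mapsto u/t$ shows that
\begin{equation}\label{eq:double}
v_n(ts)\le t^{|j|+d}v_n(s),\qquad t\ge1,\ s>0 .
\end{equation}
So the prior mass in question is comparable to the sum of $v_n(1)$ over these charts.

The substitution $u_i=n^{-x_i}$ gives
\[
v_n(1)=(\log n)^d\int_{\mathcal P}n^{-\sum_i(j_i+1)x_i}dx,\qquad
\mathcal P=\{x\in\R_+^d:\ k\cdot x\ge1-b,\ h\cdot x\ge1/2-b\}.
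\]
The polyhedron $\mathcal P$ has nonempty interior. The linear form in the exponent attains its minimum $\Lambda$ on a compact face of $\mathcal P$, of dimension $e$, say. The part of $\mathcal P$ where the form is at most $\Lambda+s$ has volume $\asymp s^{d-e}$ for $s\le1$, and $O(s^d)$ for $s\ge1$. Hence $v_n(1)\asymp n^{-\Lambda}(\log n)^e$. As the value of a linear program, $\Lambda$ is continuous and piecewise linear in $b$. Take for $\lambda(b)$ the least $\Lambda$, and for $m(b)-1$ the largest $e$ among the charts attaining it. \qed

\subsection{Proof of Theorem \ref{thm:phase}}

For $t>0$ let $K_{n,t}=K_n+(t-1)K$.

\begin{lem}\label{lem:var}
Almost surely, the following hold for every $t>0$. If $\theta\le\hat\theta$ and $\theta<1/2$, then
\begin{equation}\label{eq:var}
-n^{1-\kappa(\theta)}\min_WK_{n,t}\to t^{-\theta/(1-\theta)}\,\Xi_\theta .
\end{equation}
There is a deterministic $C_0$ such that, for every sequence $N\to\infty$,
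\begin{equation}\label{eq:ent}
0\le-N\min_WK_{n,t}-\log\int e^{-NK_{n,t}}d\Phi\le C_0\log N+O(1).
\end{equation}
\end{lem}

\begin{proof}
Write $\kappa=\kappa(\theta)$ and $s=n^{1-\kappa}K(w)$. Since $\kappa(1-\theta)=1/2-\theta$, at points with $K(w)>0$ we have
\begin{equation}\label{eq:scaled}
-n^{1-\kappa}K_{n,t}(w)=s^\theta\,\frac{\G_n(f_w)}{K(w)^\theta}-ts .
\end{equation}
These points are dense in $W$. By \eqref{eq:N}, $\G_n(f_w)_+/K(w)^\theta$ converges uniformly to $\rho_\theta$. So \eqref{eq:scaled} can be positive only for bounded $s$, where $K(w)\to0$. By \eqref{eq:rho}, the upper limit in \eqref{eq:var} is at most
\[
\sup_{s>0}(s^\theta\Gamma_\theta-ts)=t^{-\theta/(1-\theta)}\Xi_\theta .
\]
If $\Gamma_\theta=0$, the point $w_0$ gives the matching lower bound. Otherwise let $u'$ attain the maximum in \eqref{eq:rho}, and fix $s>0$. In every neighborhood of $u'$, the function $K\circ g$ takes all sufficiently small positive values. Hence there are points $u_n\to u'$ with $K(g(u_n))=sn^{\kappa-1}$. At these points \eqref{eq:scaled} tends to $s^\theta\Gamma_\theta-ts$. This proves \eqref{eq:var}.

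The first inequality in \eqref{eq:ent} holds because $\Phi$ is a probability. By \eqref{eq:Kn}, the gradient of $K_{n,t}\circ g$ is bounded in $n$. A subcube of side $1/N$ which contains a minimizer has $u^jdu$-measure at least $cN^{-|j|-d}$. Integrating over it and using \eqref{eq:meas} gives the second inequality.
\end{proof}

(i) On $\{\hat\kappa>b\}$ we have $\log n=o(\beta_nn^{\hat\kappa})$. Lemma \ref{lem:var} with $\theta=\hat\theta$, $t=1$ and $N=n\beta_n$ gives the assertions about $F_n$ and $K_n(\hat w_n)$. The left side of \eqref{eq:var} is convex in $t$, and $-n^{1-\hat\kappa}K(\hat w_n)$ is a subgradient at $t=1$. Subgradients of convex functions converge to the derivative of a differentiable pointwise limit. This gives the assertion about $K(\hat w_n)$.

(ii) With the notation \eqref{eq:AB} we have $n\beta_nK_n=\beta_0(\omega A-\xi_nB)$. On $\N$ this is comparable to $A+B$, by \eqref{eq:N}. Off $\N$, and on the event $\{\hat\kappa\le b\}$,
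\[
B\le Cn^{(1-\hat\theta)(\hat\kappa-b)}A^{\hat\theta}\le CA^{\hat\theta}.
\]
Since $\hat\theta<1$, we obtain on the whole cube
\[
c(A+B)-C\le n\beta_nK_n\le C(A+B).
\]
A chart with $h=0$ therefore contributes $O(\exp(-cn^{1/2-b}))$ to $Z_n(\beta_n)$. Any other chart contributes at least $cv_n(1)$. By \eqref{eq:double}, it contributes at most
\[
Cv_n(1)+C\sum_{l\ge0}e^{-c2^l}v_n(2^{l+1})\le Cv_n(1).
\]
Thus $Z_n(\beta_n)\asymp n^{-\lambda(b)}(\log n)^{m(b)-1}$. \qed

\subsection{Proof of Theorem \ref{thm:heat}}

By \eqref{eq:Kn}, $|K_n-K|\le Cn^{-1/2}\|\xi_n\|K^{\theta_*}$. Young's inequality gives, for every $\eta\in(0,1)$ and with a deterministic constant,
\begin{equation}\label{eq:young}
|K_n-K|\le\eta K+C_\eta\,n^{\kappa_*-1}(1+\|\xi_n\|^2).
\end{equation}
Almost surely, it follows that
\begin{equation}\label{eq:sand}
\log Z^0((1+\eta)N)-O(\tau_n)\le\log Z_n(\beta_n)\le\log Z^0((1-\eta)N)+O(\tau_n),
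\qquad N\min K_n=O(\tau_n).
\end{equation}

(i) The expansion follows from \eqref{eq:sand} and \eqref{eq:lap}. If $\tau_n\to0$, letting $\eta\downarrow0$ gives $Z_n(\beta_n)/Z^0(N)\to1$. The same holds with $t\beta_n$ in place of $\beta_n$, so
\[
\log Z_n(t\beta_n)-\log Z_n(\beta_n)\to-\lambda\log t,\qquad t>0 .
\]
The left side is convex in $t$. Differentiating at $t=1$ gives $N\la K_n\ra\to\lambda$. Since $N\min K_n\to0$, we get $\hat\lambda_n\to\lambda$.

(ii) If $\tau_n\ge1$, then $N\ge\sqrt n$. Hence $\tau_n=o(\log n)$ implies $\tau_n=o(\log N)$, and \eqref{eq:sand} gives \eqref{eq:lead}. Conversely, let $\theta_*<1/2$ and suppose that $\tau_n\ge c\log n$ along a subsequence. By Lemma \ref{lem:var}, along it
\[
\liminf\frac{\log Z_n(\beta_n)}{\log N}\ge c\,\Xi_{\theta_*}-C_0 .
\]
The right side is positive with positive probability, by Proposition \ref{prop:exp}(iii). This contradicts \eqref{eq:lead}. \qed

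\subsection{Proof of Theorem \ref{thm:curve}}

In this subsection all constants are deterministic. For $y\in C(W)$, let $\Pi_n^y$ be the probability measure proportional to $e^{-\beta(nK_n+y)}\Phi$. Denote its normalizing constant by $Z_n^y$, and its mean and variance by $\la\cdot\ra_n^y$ and $\Var_n^y$. The posterior is $\Pi_n^0$.

\subsubsection{Proof of \eqref{eq:EF} and \eqref{eq:gibbs}}

Integrating over $[0,1/n]^d$ in a chart with $h\ne0$ gives
\begin{equation}\label{eq:Zlow}
-\log Z_n^y\le C(\log n+\|\xi_n\|+\|y\|),\qquad n\ge2 .
\end{equation}
The relative entropy of $\Pi_n^y$ with respect to $\Phi$ is nonnegative, which means that
\begin{equation}\label{eq:jensen}
\beta\la nK_n+y\ra_n^y\le-\log Z_n^y .
\end{equation}
Combine these with \eqref{eq:young} for $\eta=1/2$. As $\kappa>0$, we obtain
\begin{equation}\label{eq:mom}
n\la K\ra_n^y+n|\la K_n\ra_n^y|+|\log Z_n^y|\le C\{n^\kappa(1+\|\xi_n\|^2)+\|y\|\}.
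\end{equation}

By Lemma \ref{lem:var}, almost surely,
\[
\frac1{\beta n^\kappa}\log\int e^{-n\beta K_{n,t}}d\Phi\to t^{-\theta/(1-\theta)}\Xi_\theta,\qquad t>0.
\]
The left side is convex in $t$, and differentiation at $t=1$ gives $n^{1-\kappa}\la K\ra\to\theta\Xi_\theta/(1-\theta)$. By \eqref{eq:jensen}, $n\la K_n\ra$ lies between $n\min K_n$ and $-\beta^{-1}\log Z_n(\beta)$, so $n^{1-\kappa}\la K_n\ra\to-\Xi_\theta$. The bound \eqref{eq:mom} provides uniform integrability. This proves \eqref{eq:EF} and \eqref{eq:gibbs}.

\subsubsection{The posterior variance}

Let $X\sim q$ be independent of the sample. Adding $X$ to the sample turns $\Pi_n^y$ into $\Pi_n^{y+f^X}$. Moreover,
\[
\frac{d}{ds}\la f^x\ra_n^{y+sf^x}=-\beta\Var_n^{y+sf^x}(f^x).
\]
Exchangeability therefore gives the following identity, which is a form of the leave-one-out device of \cite{Wat10b}:
\begin{equation}\label{eq:loo}
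E\la K\ra_n^y-E\la K_{n+1}\ra_{n+1}^y=\beta\int_0^1E\Var_n^{y+sf^X}(f^X)\,ds .
\end{equation}
Put $\psi_n(y,x)=n^{1-\kappa}E\Var_n^y(f^x)$. We shall show that the integrand in \eqref{eq:loo} is asymptotically constant in $s$. A Taylor expansion does not suffice when $\theta=0$, because $f^x$ is then not small under the posterior. We use an invariance argument instead, in the spirit of ratio limit theorems for random walks.

\begin{lem}\label{lem:inv}
For almost every $x$, all $y\in C(W)$ and all $n\ge2$,
\begin{equation}\label{eq:dom}
\psi_n(y,x)\le CM(x)^2(1+\|y\|).
\end{equation}
If the model is non-lattice, then $\psi_n(sf^x,x)-\psi_n(0,x)\to0$ for almost every $x$ and every $s\in\R$.
\end{lem}

\begin{proof}
We use repeatedly that if one probability measure is at least $c$ times another, then its variances are at least $c$ times those of the other.

\emph{Step 1: the bound.} Let
\[
\mathcal V=\int\Var_n^y(f^x)q(dx)=\frac12\iint\|f_w-f_{w'}\|_2^2\,\Pi_n^y(dw)\Pi_n^y(dw').
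\]
By \eqref{eq:lip}, $\Var_n^y(f^x)\le CM(x)^2\mathcal V$. So there is a constant $R$ such that the set $\{M\le R\}$ contributes at least half of $\mathcal V$. On that set $\Var_n^{y+sf^x}(f^x)\ge e^{-2\beta R}\Var_n^y(f^x)$ for $0\le s\le1$. Now \eqref{eq:loo} and \eqref{eq:mom} give $E\mathcal V\le C(n^{\kappa-1}+\|y\|/n)$, and \eqref{eq:dom} follows.

From now on fix $x$ and omit it from the notation. Define
\[
\mathcal H=\{z\in C(W):\ \psi_n(y+z)-\psi_n(y)\to0\text{ for every }y\in C(W)\}.
\]
This is an additive group.

\emph{Step 2: $\mathcal H$ is closed under the seminorm $\|z\|_0=\max_{W_0}|z|$.} Let $\|z\|_0<\eta\le1$. Then $|z|\le\eta$ on $U=\{K\le\epsilon\}$ for some $\epsilon>0$. The event $\{\|\xi_n\|\le n^{1/4}\}$ has probability $1-O(n^{-2})$. On it, $K_n\ge\epsilon/2$ off $U$ for large $n$. By \eqref{eq:Zlow}, both $\Pi_n^y$ and $\Pi_n^{y+z}$ then give the complement of $U$ mass at most $e^{-cn}$. The density ratio of their normalized restrictions to $U$ lies between $e^{-2\beta\eta}$ and $e^{2\beta\eta}$. With \eqref{eq:dom}, this yields
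\begin{equation}\label{eq:cont}
\limsup_n|\psi_n(y+z)-\psi_n(y)|\le C_y\,\eta,
\end{equation}
where $C_y$ does not depend on $z$. Suppose that $z_l\in\mathcal H$ and $\|z-z_l\|_0\to0$. Then $\psi_n(y+z)-\psi_n(y+z-z_l)\to0$ for each $l$. Applying \eqref{eq:cont} to $z-z_l$ shows that $z\in\mathcal H$.

\emph{Step 3: $z-z'\in\mathcal H$ for $z,z'\in\mathcal S$.} Let $\mathcal B\subset C(W)$ be the ball of radius $\eta\le1$ about $z$. Put $p=\Pr(f^X\in\mathcal B)>0$, and let $J_n$ be the number of $i\le n$ with $f^{X_i}\in\mathcal B$. By exchangeability,
\[
E\Big[\frac{J_n}{np}\Var_n^y(f^x)\Big]=E\big[\Var_{n-1}^{y+f^X}(f^x)\,\big|\,f^X\in\mathcal B\big].
\]
The ratio $J_n/(np)$ is bounded, and it is within $\eta$ of $1$ except with exponentially small probability. The right side is within a factor $e^{\pm2\beta\eta}$ of $E\Var_{n-1}^{y+z}(f^x)$. Multiply by $n^{1-\kappa}$, use \eqref{eq:dom}, and let $n\to\infty$ and then $\eta\downarrow0$. We obtain $\psi_n(y)-\psi_{n-1}(y+z)\to0$. The same holds for $z'$, and $y$ is arbitrary, so $z-z'\in\mathcal H$.

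\emph{Step 4.} By Steps 2 and 3 and the non-lattice condition, $\mathcal H$ contains every function whose restriction to $W_0$ lies in the closed linear span of the restricted differences. For almost every $x$ we have $f^x\in\mathcal S$. Also $Ef^X=K$ vanishes on $W_0$, so $f^x=E(f^x-f^X)$ there. Hence $sf^x\in\mathcal H$ for every real $s$.
\end{proof}

\subsubsection{The Bayes losses}

Let $\bar\psi_n(s)=\int\psi_n(sf^x,x)q(dx)$. By Lemma \ref{lem:inv} and dominated convergence, $\bar\psi_n(s)-\bar\psi_n(0)\to0$, boundedly for $s$ in compact sets. By \eqref{eq:loo} with $y=0$ and by \eqref{eq:gibbs},
\[
\beta\int_0^1\bar\psi_n(s)\,ds\to\theta Q+(1-\theta)Q=Q .
\]
Hence $\bar\psi_n(s)\to Q/\beta$ for every $s$.

Taylor's formula for $t\mapsto\log\la e^{-tf^x}\ra$ gives
\[
-\log\la e^{-f^x}\ra=\la f^x\ra-\int_0^1(1-t)\Var_n^{(t/\beta)f^x}(f^x)\,dt .
\]
Take expectations, first with $x=X$ and then with $x=X_n$. This gives
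\begin{align*}
EG_n-L_0&=E\la K\ra-n^{\kappa-1}\int_0^1(1-t)\,\bar\psi_n(t/\beta)\,dt,\\
ET_n-L_0&=E\la K_n\ra-(n-1)^{\kappa-1}\int_0^1(1-t)\,\bar\psi_{n-1}(1+t/\beta)\,dt .
\end{align*}
In the same way $EV_n=(n-1)^{\kappa-1}\bar\psi_{n-1}(1)$. The three limits follow from these identities and \eqref{eq:gibbs}. \qed

\subsection{Proof of Theorem \ref{thm:sel}}

Write $N=n\beta_n$.

(i) As in the proof of Theorem \ref{thm:heat}(ii), we have $\beta_n\sqrt n=o(\log N)$. Hence $\tau_n=o(\log N)$ for every candidate. By \eqref{eq:sand} and the central limit theorem for $L_n^{(i)}(w_0^{(i)})$, either criterion multiplied by $\beta_n$ equals
\[
NL_0^{(i)}+\{\lambda_i+o_p(1)\}\log N .
\]
The first term excludes the candidates outside $\mathfrak M$, and the second excludes those outside $\mathfrak M^*$.

(ii) Let $q=N(0,I_3)$. Take the candidates $N((1,w_1,0),I_3)$ and $N((-1,w_1,w_2),I_3)$, with uniform priors on $|w_1|\le1$ and on $[-1,1]^2$. They have the same optimal loss, both satisfy \eqref{eq:rfv}, and $\lambda_1=1/2<\lambda_2=1$. For either criterion, the first value minus the second, multiplied by $\beta_n$, is
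\[
-2\beta_n\sum_{i=1}^nX_{i,1}-\tfrac12\log N+O_p(1),
\]
where $X_{i,1}$ is the first coordinate of $X_i$. Along a subsequence with $\beta_n\sqrt n\ge c\log n$, this is positive with probability bounded away from zero.

(iii) Center both candidates at the common optimal loss function. By \eqref{eq:young}, $\beta_n^{-1}\log Z_n^{(1)}\le O_p(n^{\kappa_{*1}})$. By Lemma \ref{lem:var}, $(\beta_nn^{\kappa_{*2}})^{-1}\log Z_n^{(2)}$ converges in law to the variable $\Xi_{\theta_*}$ of the second candidate. By Proposition \ref{prop:exp}, this variable is positive with probability at least $1/2$. \qed

\begin{thebibliography}{99}

\bibitem{Ati70} M.~F. Atiyah. Resolution of singularities and division of distributions. \emph{Comm. Pure Appl. Math.}, 23:145--150, 1970.

\bibitem{BarMen06} P.~L. Bartlett and S.~Mendelson. Empirical minimization. \emph{Probab. Theory Related Fields}, 135:311--334, 2006.

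\bibitem{Ber66} R.~H. Berk. Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.}, 37:51--58, 1966.

\bibitem{Cat07} O.~Catoni. \emph{PAC-Bayesian Supervised Classification: The Thermodynamics of Statistical Learning}. IMS Lecture Notes 56, 2007.

\bibitem{EguMas24} S.~Eguchi and H.~Masuda. Gaussian quasi-information criteria for ergodic L\'evy driven SDE. \emph{Ann. Inst. Statist. Math.}, 76, 2024. First posted on arXiv in March 2022.

\bibitem{Ell26} C.~Elliott, E.~Urdshals, D.~Quarel, M.~Farrugia-Roberts, and D.~Murfet. Stagewise reinforcement learning and the geometry of the regret landscape. arXiv:2601.07524, 2026.

\bibitem{GruMeh20} P.~D. Gr\"unwald and N.~A. Mehta. Fast rates for general unbounded loss functions: from ERM to generalized Bayes. \emph{J. Mach. Learn. Res.}, 21(56):1--80, 2020.

\bibitem{Hir64} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. of Math.}, 79:109--326, 1964.

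\bibitem{KimPol90} J.~Kim and D.~Pollard. Cube root asymptotics. \emph{Ann. Statist.}, 18:191--219, 1990.

\bibitem{Lau23} E.~Lau, Z.~Furman, G.~Wang, D.~Murfet, and S.~Wei. The local learning coefficient: a singularity-aware complexity measure. arXiv:2308.12108.

\bibitem{NagWat22} S.~Nagayasu and S.~Watanabe. Asymptotic behavior of free energy when optimal probability distribution is not unique. \emph{Neurocomputing}, 500:528--536, 2022.

\bibitem{Rad08} P.~Radchenko. Mixed-rates asymptotics. \emph{Ann. Statist.}, 36:287--309, 2008.

\bibitem{SinWhi96} C.-Y. Sin and H.~White. Information criteria for selecting possibly misspecified parametric models. \emph{J. Econometrics}, 71:207--225, 1996.

\bibitem{Wat09} S.~Watanabe. \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.

\bibitem{Wat10a} S.~Watanabe. Asymptotic learning curve and renormalizable condition in statistical learning theory. \emph{J. Phys. Conf. Ser.}, 233:012014, 2010.

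\bibitem{Wat10b} S.~Watanabe. Asymptotic equivalence of Bayes cross validation and widely applicable information criterion in singular learning theory. \emph{J. Mach. Learn. Res.}, 11:3571--3594, 2010.

\bibitem{Wat13} S.~Watanabe. A widely applicable Bayesian information criterion. \emph{J. Mach. Learn. Res.}, 14:867--897, 2013.

\bibitem{Wat18} S.~Watanabe. \emph{Mathematical Theory of Bayesian Statistics}. CRC Press, 2018.

\bibitem{Ylv68} D.~Ylvisaker. A note on the absence of tangencies in Gaussian sample paths. \emph{Ann. Math. Statist.}, 39:261--262, 1968.

\end{thebibliography}

\end{document}
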